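# Edge-Disjoint Paths in $k$-Sums of Graphs via Nested Minimum Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the integrality gap of the multicommodity flow relaxation for the maximum edge-disjoint paths problem (MEDP). Chekuri, Naves and Shepherd proved that the gap is $2^{O(k)}$, without congestion, in graphs of treewidth $k$. They also proved that a constant gap with constant congestion survives $k$-sums. Their proof, and its later refinement by Ene, Mnich, Pilipczuk and Risteski, use a multi-parameter induction with a strengthened hypothesis. We replace this induction by one descent of the tree decomposition, taking a minimum cut at each step.

We obtain gap $O(2^k)$ with congestion $1$ for treewidth $k$. For $k$-sums over a class with gap $\alpha$ at congestion $\beta$, we obtain gap $O(\alpha\beta^2k^42^k)$ at congestion $\max\{4,2\beta\}$. This meets the published congestion bound $\beta+3$ when $\beta\le3$. For larger $\beta$ we do not obtain $\beta+3$, and we explain why the original argument does not give it either.

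## 1 Introduction

An instance of MEDP consists of an undirected graph $G=(V,E)$ with integer capacities $c$, and a list of demands $s_1t_1,\dots,s_pt_p$, possibly with repetitions. A set of demands is *routed with congestion $\beta$* if each receives a path between its ends and every edge $e$ is on at most $\beta c(e)$ of these paths. The goal is to route as many demands as possible with congestion $1$. Writing $\mathcal P_i$ for the set of $s_it_i$-paths, the flow relaxation is

$$
\max\ \sum_i x_i\qquad\text{subject to}\qquad \sum_{P\in\mathcal P_i}f_P=x_i\le1\ \ (\forall i),\qquad \sum_{P\ni e}f_P\le c(e)\ \ (\forall e),\qquad f\ge0. \tag{1}
$$

A class of graphs has *gap $\alpha$ with congestion $\beta$* if, in every instance on one of its graphs, at least $\mathrm{OPT}/\alpha$ demands can be routed with congestion $\beta$. Here $\mathrm{OPT}$ is the optimum of (1).

Planar graphs have gap $\Omega(\sqrt n)$ with congestion $1$ [8], but constant gap with congestion $2$ [4, 12]. Chekuri, Naves and Shepherd [6] conjectured that the latter holds in every proper minor-closed class. As evidence they treated bounded treewidth and $k$-sums. We give a short proof of their treewidth theorem, with $2^k$ in place of their factor $k3^k$.

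**Theorem 1.1.** *Given a graph with a tree decomposition of width $k$ and a solution to (1) of value $F$, one can route at least $F/(192\cdot2^k)$ demands with congestion $1$ in polynomial time.*

For a class $\mathcal G$, let $\mathcal G_k$ be the class of graphs built from it by $k$-sums. A gap bound for $\mathcal G$ is understood to apply also after leaves are attached to a graph of $\mathcal G$. The same convention is implicit in [6], where the bound is applied to graphs carrying pendant stars. It is automatic for classes closed under adding leaves, such as the graphs of a given maximum genus.

**Theorem 1.2.** *Let $\mathcal G$ be a minor-closed class with gap $\alpha$ with congestion $\beta$, and let $k\ge1$. Then $\mathcal G_k$ has gap $O(\alpha\beta^2k^42^k)$ with congestion $\max\{4,2\beta\}$. The routing can be found in polynomial time, given a tree decomposition over $\mathcal G$ and a polynomial-time algorithm achieving the bound for $\mathcal G$.*

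Theorem 1.2 of [6] states gap $2^{O(k)}\alpha$ with congestion $\beta+3$. For $\beta\le3$ our theorem implies that statement. This range includes the two classes for which [6] has a bound with congestion, planar graphs ($\beta=2$) and graphs of bounded genus ($\beta=3$). For $\beta\ge4$ we still obtain a constant gap with constant congestion, but the congestion is $2\beta$ and **not** $\beta+3$. The derivation in [6] does not give $\beta+3$ in this range either: a step charged there as an additive $1$ can double the congestion (Remark 3.4).

**Technical ideas and related work.** For treewidth $k$, well-linked decompositions give a gap of $O(k\log k\log n)$ [5]. The proof in [6] removes the dependence on $n$ by recursing on both sides of a sparse cut and lowering the width on one side. To do so it carries degenerate leaves and flush flows through the induction. Ene, Mnich, Pilipczuk and Risteski [7] refine this scheme using safe and good nodes and two width parameters. Their bound of $O(k^3)$ is better than ours as a function of $k$. Our aim is simplicity.

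The new ingredient is Lemma 4.2. It directly finds a set with a small boundary whose terminals can all send flow to one bag inside the set. We route in this set, delete it, and repeat. The set is reached by peeling off layers along minimum cuts. At most $k$ layers touch the final set, and each contributes little more to its boundary than all later layers together.

Measuring progress by separator nodes comes from [6]. Our second exchange argument is close to one that [7] applies to a single minimum cut. Peeling a graph so that the remainder sees few earlier layers is familiar from cop decompositions [1, 2]. The tools of Section 3 are variants of those in [3, 4, 6], and we include their proofs. The only outside results we use are the max-flow min-cut theorem, with integrality, and the splitting-off theorem.

## 2 Preliminaries

No edge needs capacity above $p$, so we replace each edge by at most $p$ parallel edges of capacity $1$. Accordingly $\beta$ is a positive integer. Parallel edges are ignored when testing membership in $\mathcal G$.

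For disjoint node sets $A,B$, let $e(A,B)$ be the number of edges between them, and put $d(A)=e(A,V\setminus A)$. Let $\lambda_G(u,v)$ be the size of a minimum $u$-$v$ cut.

A *flow* is a solution $f$ to (1), and $|f|=\sum_ix_i$ is its value. Demands with $x_i=0$ are discarded. The two ends of demand $i$ are *terminals* of *weight* $x_i$, and terminals located at the same node are regarded as distinct. We write $x(W)$ for the total weight of the terminals in $W$.

A flow is *anchored* at $X\subseteq V$ if
$$d(W)\ge x(W)\qquad\text{for all }W\subseteq V\setminus X.$$
By max-flow min-cut, this says that all terminals can simultaneously send their weights to $X$.

### 2.1 $k$-Sums and tree decompositions

A *$k$-sum* glues two graphs along a clique of at most $k$ nodes and may delete edges of that clique. The class $\mathcal G_k$ is obtained by repeatedly gluing on graphs of $\mathcal G$ in this way.

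Tree decompositions are rooted, and $B_\tau$ is the bag at $\tau$. The *separator* $S_\tau$ is the intersection of $B_\tau$ with the parent bag, and is empty at the root. Let $V_\tau$ be the set of nodes that occur only in bags of the subtree rooted at $\tau$. Then $V_\tau\cap S_\tau=\emptyset$, and the following standard facts hold.

- **(T1)** Every edge leaving $V_\tau$ ends in $S_\tau$.
- **(T2)** The sets $V_\sigma$, for the children $\sigma$ of $\tau$, partition $V_\tau\setminus B_\tau$, and no edge joins two of them.

The *torso* at $\tau$ is obtained from $G[B_\tau]$ by turning $S_\tau$ and each child's separator into a clique. A graph in $\mathcal G_k$ has a *tree decomposition over $\mathcal G$*: one whose torsos are in $\mathcal G$ and whose separators have at most $k$ nodes.

A decomposition of width $k$ has bags of at most $k+1$ nodes. We may assume that $|B_\tau\setminus S_\tau|=1$ for all $\tau$, and hence that $|S_\tau|\le k$. To arrange this, merge every bag contained in its parent into the parent. Then insert intermediate bags, also above the root, that introduce nodes one at a time.

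## 3 Technical Ingredients

### 3.1 Moving terminals

The following is the tree clustering used in [3, 4, 6].

**Lemma 3.1.** *Let $f$ be a flow in a graph $H$, anchored at $X$. The terminals can be partitioned into clusters $K_j$, each of weight less than $4$, with the following properties.*

1. *There are edge-disjoint trees $T_j$, with $T_j$ containing the terminals of $K_j$. If $T_j$ avoids $X$, then $K_j$ has weight at least $2$.*
2. *There are nodes $r_j\in X$, and each terminal of $K_j$ has an "access path" to $r_j$ that meets $X$ only in $r_j$. Every edge lies on access paths of at most two clusters.*

*Proof.* Since $f$ is anchored, every component containing a terminal meets $X$. Span these components by a forest in which each tree has exactly one node of $X$, its root.

While some subtree has weight at least $2$, take a deepest node $v$ whose subtree does. The terminals at $v$ and the branches below $v$ each weigh less than $2$. Collect them one at a time until the total first reaches $2$. The collected terminals form a cluster of weight less than $4$, whose tree consists of $v$ and the collected branches. Remove these terminals and branches, keeping $v$. When this process stops, the terminals left in each tree form a cluster of weight less than $2$ whose tree contains the root. This proves (1).

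If $T_j$ meets $X$, it does so in a single node $r_j$, and we take the access paths in $T_j$. The other clusters have weight at least $1$, so they can simultaneously send one unit of flow each to $X$. By integrality there are edge-disjoint paths $Q_j$ from their trees $T_j$ to $X$. Stop $Q_j$ at its first node $r_j$ in $X$, and take the access paths in $T_j\cup Q_j$. An edge lies in at most one $T_j$ and at most one $Q_j$, which proves (2). ∎

### 3.2 Sparsifiers

**Theorem 3.2 (Lovász [10], Mader [11]).** *Let $v$ be a node of a multigraph in which all degrees are even. The edges at $v$ can be paired so that the following operation preserves $\lambda(a,b)$ for all $a,b\ne v$: replace each pair $uv,vu'$ by an edge $uu'$, discard loops, and delete $v$.*

Such a pairing can be found in polynomial time [9]. The next lemma is the sparsifier of [6], with parallel edges bundled.

**Lemma 3.3.** *Let $J$ be a graph and $S\subseteq V(J)$. There is a multigraph $J^*$ on $S$, whose edges are called thick or thin, with the following properties.*

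1. *$\lambda_{J^*}(u,v)\ge\lambda_J(u,v)/\beta$ for all $u,v\in S$.*
2. *At most $\binom{|S|}2$ edges are thin.*
3. *Each thick edge is assigned $\beta$ paths of $J$ between its ends, and each thin edge is assigned one. Every edge of $J$ lies on at most two of these paths.*

*Proof.* Double every edge of $J$ and apply Theorem 3.2 to each node outside $S$ in turn. We get a multigraph on $S$ with connectivities $2\lambda_J(u,v)$. Its edges correspond to edge-disjoint paths in the doubled graph.

Divide each parallel class into bundles of $\beta$ edges and at most one smaller bundle. Replace each full bundle by a thick edge. Replace each smaller bundle by a thin edge, which keeps just one of the bundle's paths. No cut shrinks by a factor greater than $\beta$. ∎

**Remark 3.4.** Let $J=K_{1,3}$ and let $S$ be its set of leaves. Any connected graph on $S$ has two edges whose paths in $J$ share an edge. So a routing with congestion $\beta$ in the sparsifier can have congestion $2\beta$ in $J$. The base case of [6, Theorem 4.1] counts this transfer as raising $\beta$ to $\beta+1$, which is valid only for $\beta=1$. This is the source of the discrepancy mentioned after Theorem 1.2.

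### 3.3 Routing through a single node

Up to the constant, the next result is due to Chekuri, Khanna and Shepherd [3, Section 3.1].

**Proposition 3.5.** *If $f$ is anchored at a single node $r$, then at least $|f|/32$ demands can be routed with congestion $1$.*

*Proof.* Apply Lemma 3.1. Choose a maximal set $I$ of demands such that no cluster contains terminals of two different members of $I$. Every demand has a terminal in one of the at most $2|I|$ clusters met by $I$. Hence $|f|\le8|I|$, and it suffices to route $|I|/4$ demands.

If at least a quarter of the members of $I$ have both terminals in one cluster, route those members in their trees. Otherwise there are $m\ge3|I|/4$ demands whose $2m$ terminals lie in distinct clusters. Call these terminals *chosen*.

Let $W$ be a node set avoiding $r$, and consider the trees of the chosen terminals in $W$. At most $d(W)$ of these trees have an edge leaving $W$. The others lie inside $W$, so their clusters weigh at least $2$, and there are at most $x(W)/2\le d(W)/2$ of them. Thus $W$ contains at most $\frac32d(W)$ chosen terminals.

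By max-flow min-cut, all chosen terminals can simultaneously send $2/3$ to $r$. By integrality, at least $4m/3$ of them have edge-disjoint paths to $r$. These include both terminals of at least $m/3\ge|I|/4$ demands, which we route by joining their two paths. ∎

## 4 MEDP in $k$-sums over a family $\mathcal G$

Both theorems follow from a decomposition that uses only the size of the separators.

**Theorem 4.1.** *Let $G$ have a tree decomposition whose separators have at most $k$ nodes, and let $f$ be a flow in $G$. In polynomial time one can find pairwise disjoint node sets $U$, each with a tree node $\tau$ and a flow $f_U$ in $G[U]$, such that*

- *$U\subseteq V_\tau$, and $f_U$ is anchored in $G[U]$ at $U\cap B_\tau$;*
- *$\sum_U|f_U|\ge|f|/(6\cdot2^k)$.*

The sets are found one at a time by the following lemma, which is the heart of the proof.

**Lemma 4.2.** *Let $G$ be as above, and let $w:V\to\mathbb R_{\ge0}$ satisfy $w(V)>0$. There are a tree node $\tau$ and a set $U\subseteq V_\tau$ with $w(U)>0$ such that*

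- *(a) $e(W,U\setminus W)\ge w(W)$ for every $W\subseteq U\setminus B_\tau$;*
- *(b) $d(U)\le(2^k-1)\,w(U)$.*

*Proof.* Start with the root $\tau_0$ and $U_0=V$. Given $\tau_i$ and $U_i\subseteq V_{\tau_i}$, define
$$\varphi_i(W)=e(W,U_i\setminus W)-w(W)\qquad(W\subseteq U_i).$$
Suppose that $\varphi_i$ is negative on some subset of $U_i\cap V_\sigma$, for some child $\sigma$ of $\tau_i$. Then put $\tau_{i+1}=\sigma$, and let $U_{i+1}$ minimize $\varphi_i$ over the subsets of $U_i\cap V_\sigma$. This is a minimum cut computation, and $w(U_{i+1})>0$ because the minimum is negative. If there is no such child, stop.

Let $\tau=\tau_m$ and $U=U_m$ be the final pair. For $W\subseteq U\setminus B_\tau$, fact (T2) and the stopping rule give $\varphi_m(W)=\sum_\sigma\varphi_m(W\cap V_\sigma)\ge0$. This is (a).

The layers $R_i=U_i\setminus U_{i+1}$, for $0\le i<m$, partition $V\setminus U$. Put $a_i=e(U,R_i)$, so that $d(U)=\sum_ia_i$. We compare the minimizer $U_{i+1}$ with two other subsets of $U_i\cap V_{\tau_{i+1}}$.

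First, remove $U$ from it. We get
$$0\le\varphi_i(U_{i+1}\setminus U)-\varphi_i(U_{i+1})=e(U,U_{i+1}\setminus U)-a_i+w(U),$$
that is,
$$a_i\le w(U)+\sum_{j>i}a_j. \tag{2}$$

Second, suppose that $R_i$ avoids $S_\tau$, and add $Z=R_i\cap V_\tau$ to $U_{i+1}$. This is allowed because $V_\tau\subseteq V_{\tau_{i+1}}$. By (T1), no edge joins $V_\tau$ to $R_i\setminus Z$. Hence $e(Z,R_i\setminus Z)=0$ and $e(Z,U)=a_i$, and so
$$0\le\varphi_i(U_{i+1}\cup Z)-\varphi_i(U_{i+1})=-e(Z,U_{i+1})-w(Z)\le-a_i.$$

Thus $a_i=0$ unless $R_i$ meets $S_\tau$. The layers are disjoint, so at most $k$ of the $a_i$ are nonzero. By (2), these are at most $w(U),2w(U),\dots,2^{k-1}w(U)$, reading from last to first. Summing gives (b). ∎

**Proof of Theorem 4.1.** If $f=0$ there is nothing to do. Otherwise apply Lemma 4.2 with $w=x/2^{k+1}$. Let $a$ be the total flow on paths contained in $U$, and let $f_U$ be that flow divided by $2^{k+1}$. Its terminal weights are at most $w$, so by (a) it is anchored in $G[U]$ at $U\cap B_\tau$.

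A path not contained in $U$ crosses the boundary of $U$ at least as many times as it has ends in $U$. Hence $x(U)\le2a+d(U)$. By (b),
$$d(U)\le x(U)/2\le a+d(U)/2,$$
so $d(U)\le2a$. The paths meeting $U$ therefore carry at most $a+d(U)\le3a=6\cdot2^k|f_U|$ units of flow.

Delete these paths, delete $U$ from the graph and from all bags, and repeat. Since $U\ne\emptyset$, there are at most $|V|$ rounds. ∎

**Proof of Theorem 1.1.** Take a decomposition with $|B_\tau\setminus S_\tau|=1$ for all $\tau$, as in Section 2.1, and apply Theorem 4.1. Since $U\subseteq V_\tau$ avoids $S_\tau$, each $f_U$ is anchored at a single node. Proposition 3.5 routes $|f_U|/32$ demands in $G[U]$. The sets $U$ are disjoint, so together these routings have congestion $1$. All steps run in polynomial time. ∎

**Proof of Theorem 1.2.** Apply Theorem 4.1 to an optimal flow and a tree decomposition over $\mathcal G$. Fix one of the sets $U$, and write $H=G[U]$, $X=U\cap B_\tau$ and $g=f_U$. It suffices to route $|g|/(81\alpha\beta^2k^4)$ demands in $H$ with congestion $\max\{4,2\beta\}$. The first two steps below follow the base case of [6]. The third is added to control the congestion.

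For a component $C$ of $H-X$, let $N(C)\subseteq X$ be its set of neighbours in $H$. The *piece* $H_C$ has node set $C\cup N(C)$ and consists of the edges of $H$ with an end in $C$. By (T1) and (T2), $N(C)$ lies in the separator of a child of $\tau$. So it has at most $k$ nodes and is a clique of the torso at $\tau$.

Apply Lemma 3.1 to $g$. The access path of a terminal in $C$ lies in $H_C$, and that of a terminal in $X$ has no edges.

*Step 1: an instance on the torso.* Replace each piece $H_C$ by its sparsifier $H_C^*$ on $N(C)$ from Lemma 3.3. Up to parallel edges, the result is a subgraph of the torso, so it belongs to $\mathcal G$. For each cluster $K_j$, attach two leaves $y_j,z_j$ to $r_j$. Replace each demand $s_it_i$, where $s_i\in K_j$ and $t_i\in K_l$, by $y_jz_l$.

*Step 2: routing in the new instance.* Extend each path of $g$ by the access paths of its two terminals. The resulting walks have their ends in $X$ and put load at most $1+2\cdot4=9$ on each edge.

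Cut these walks at the nodes of $X$ and discard closed portions. Each remaining portion is an edge of $H[X]$ or a walk in some $H_C$ between two nodes $u,v\in N(C)$. For fixed $C,u,v$, the portions have total value at most
$$9\lambda_{H_C}(u,v)\le9\beta\,\lambda_{H_C^*}(u,v).$$
They can thus be rerouted in $H_C^*$ with load at most $9\beta$. Doing this for all pairs $u,v$ gives load at most $9\beta k^2$. Each leaf edge needs to carry less than $4$.

After scaling, the new instance has a flow of value $|g|/(9\beta k^2)$. By the hypothesis on $\mathcal G$, we can route a set $I$ of at least $|g|/(9\alpha\beta k^2)$ of its demands with congestion $\beta$.

*Step 3: removing conflicts.* Say that $i\in I$ *blocks* another demand $i'\in I$ if either

- they have terminals in a common cluster, or
- for some $C$, demand $i$ has a terminal in $C$ and the path of $i'$ uses a thin edge of $H_C^*$.

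Because of the leaf edges, each cluster meets at most $2\beta$ demands of $I$. So a demand blocks at most $\Delta=4\beta+2\binom k2\beta\le4\beta k^2$ others. By averaging, every nonempty subset of $I$ has a member that blocks, or is blocked by, at most $2\Delta$ members of that subset. Greedy selection gives a set $I'\subseteq I$ in which no demand blocks another, with
$$|I'|\ge\frac{|I|}{2\Delta+1}\ge\frac{|g|}{81\alpha\beta^2k^4}.$$

*Step 4: returning to $H$.* In the paths of $I'$, replace leaf edges by access paths and sparsifier edges by their assigned paths. Demands that share a thick edge receive different ones among its $\beta$ paths. Shorten each resulting walk to a path.

An edge of $H[X]$ is used at most $\beta$ times. An edge $e$ of a piece $H_C$ lies on at most two sparsifier paths, and on access paths of at most two demands of $I'$. There are three cases.

- No demand of $I'$ has a terminal in $C$. Then $e$ is on no access path in use, so it is used at most $2\beta$ times.
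- Exactly one demand does. Then no other demand uses a thin edge of $H_C^*$, so $e$ is used by this demand and at most two others.
- At least two demands do. Then no demand uses a thin edge of $H_C^*$, so $e$ is used at most $2+2$ times.

The congestion is therefore at most $\max\{4,2\beta\}$. Summing over the disjoint sets $U$, we route at least $\mathrm{OPT}/(486\,\alpha\beta^2k^42^k)$ demands. Apart from the calls to the algorithm for $\mathcal G$, every step runs in polynomial time. ∎

## 5 Open Problems and Concluding Remarks

The factor $2^k$ comes only from the recurrence (2). A version of Lemma 4.2 with $d(U)=O(k)\,w(U)$ would give gap $O(k)$ for treewidth $k$. This would match the grid example [8] and answer the question raised in [5]. We do not know whether such a version holds.

We also leave open whether congestion $\beta+3$, as stated in [6, 7], is attainable for $\beta\ge4$. Remark 3.4 indicates that replacing each piece by a graph on its separator will not suffice. If the conjecture of [6] is true, then $\beta=2$ is available in every proper minor-closed class, and Theorem 1.2 already covers that case.
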